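\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tie}{{}^\frown}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sm}{\smallsetminus}

\title[A short proof of nondensity for the $s$-degrees]{A short proof that the
singleton degrees of the $\Sigma^0_2$ sets are not dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kent, Ng and Sorbi proved that there are co-$2$-c.e.\ sets $D$ and $E$, of the
same enumeration degree, whose singleton degrees bound an empty interval. We
give a short, self-contained proof. All the reductions are written down before
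the construction begins, there is only one kind of strategy, and injury is
repaired by putting the abandoned witnesses back into the set.
\end{abstract}

\maketitle

\section{Introduction}

Enumeration reducibility compares sets of natural numbers by the positive
information they carry. An \emph{$e$-operator} is a c.e.\ set $\Phi$ of
\emph{axioms} $\ang{z,G}$, with $G$ a finite set. It acts by
\[
\Phi(X)=\set{z:(\exists G\subseteq X)[\ang{z,G}\in\Phi]},
\]
and $Y\leq_e X$ means that $Y=\Phi(X)$ for some $e$-operator $\Phi$. If every
such $G$ has at most one element, then $\Phi$ is an \emph{$s$-operator}, and we
write $Y\leq_s X$. This is \emph{singleton reducibility}, which goes back to
Friedberg and Rogers~\cite{FR}. Apart from the trivial case $X=\emptyset$,
taking complements turns it into $Q$-reducibility.

Kent, Ng and Sorbi~\cite{KNS} answered a question of Cooper~\cite{Cooper90} by
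showing that the $s$-degrees of the $\Sigma^0_2$ sets are not dense. The
endpoints of their empty interval are \emph{co-$2$-c.e.}, that is, they have
computable approximations which start with $\omega$ and change at most twice at
each number. The purpose of this note is to give a simpler proof of their
theorem in this full form. No result from the literature is needed in the proof.

Fix an effective list $\set{\Phi_e:e\in\omega}$ of the $s$-operators, with
uniformly computable increasing finite approximations $\Phi_{e,s}$ whose axioms
mention only numbers less than $s$. The pairing function is a computable
bijection with $\ang{x,i}\geq x$. We use without comment that the sets
$s$-reducible to a given set include the c.e.\ sets, and are closed under finite
unions, finite changes, and intersections with computable sets.

\section{A minimal cover among the co-$2$-c.e.\ $s$-degrees}

Cooper~\cite{Cooper84} proved that the $\Sigma^0_2$ $e$-degrees are dense, and
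Calhoun and Slaman~\cite{CS} proved that the $\Pi^0_2$ $e$-degrees are not. For
$s$-reducibility, density holds in the $\Pi^0_1$ degrees, by the theorem of
Downey, LaForte and Nies~\cite{DLN} on the c.e.\ $Q$-degrees. Its failure for
co-$2$-c.e.\ sets was established in~\cite{KNS} by a tree argument modelled on
the construction of an Ahmad pair~\cite{AL}.

Our proof is also an infinite injury argument on a tree. We take from~\cite{KNS}
the requirements, the idea that a marker which obstructs a diagonalization
supplies an axiom for the opposite reduction, and the removal and restoration of
markers. The simplification comes from three changes.
\begin{enumerate}
\item The reductions are fixed in advance. The construction builds a single set,
and it never enumerates an axiom or restarts an operator.
\item An abandoned witness is put back into the set together with all its
markers. The reductions are then automatically correct for it, so only the
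witnesses which are never abandoned have to be examined. Dumping witnesses is a
familiar device in the $\Sigma^0_2$ $e$-degrees (compare~\cite{AL,KS}).
\item The minimality requirements have no strategies of their own. There are
therefore no active or satisfied nodes to keep track of, and no strategies for
these requirements to reassign. A single rule covers all the ways of
diagonalizing.
\end{enumerate}
The movement of witnesses through the tree is in the style of the pinball
machine; see~\cite{Soare} for this and for the tree method.

\subsection{The theorem}

\begin{theorem}[Kent, Ng and Sorbi~\cite{KNS}]\label{thm:main}
There are co-$2$-c.e.\ sets $D<_sE$ such that every $Z$ with
$D\leq_sZ\leq_sE$ satisfies $Z\equiv_sD$ or $Z\equiv_sE$.
\end{theorem}

Split $\omega$ into the \emph{columns} $C_x=\set{\ang{x,i}:i\in\omega}$. Call
$h_x=\ang{x,0}$ the \emph{head} of $C_x$, and let $H$ be the set of all heads.
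We build $E$ and put
\[
A=\set{x:h_x\in E},\qquad D=E\sm H,\qquad Z_e=\Phi_e(E).
\]
Since $E\equiv_sA\oplus D$, it is enough to make $D$ and $E$ co-$2$-c.e.\ and to
meet, for all $k$ and $e$, the requirements
\begin{align*}
R_k&: A\neq\Phi_k(D),\\
S_e&: Z_e\leq_sD\ \text{ or }\ A\leq_sZ_e.
\end{align*}

\subsection{The strategies}

The numbers $\ang{x,1}$ and $\ang{x,2}$ are the \emph{tags} of $C_x$; they
matter only for Section~\ref{sec:same}. The number $\ang{x,3+\ang{e,z,t}}$ is an
\emph{$e$-marker for $z$} if $\ang{z,\set{h_x}}\in\Phi_{e,t}$. This is a
decidable condition. The column $C_x$ contains infinitely many $e$-markers for
$z$ if $\ang{z,\set{h_x}}\in\Phi_e$, and none otherwise. In particular,
\begin{equation}\label{eq:marker}
\text{if $x\in A$ and $C_x$ contains an $e$-marker for $z$, then $z\in Z_e$.}
\end{equation}
The requirements $S_e$ will be met using the $s$-operators
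\begin{align*}
\Gamma_e&=\set{\ang{z,\set{u}}: u\text{ is an $e$-marker for }z},\\
\Delta_{k,e}&=\set{\ang{x,\set{z}}:\ang{x,\set{u}}\in\Phi_k
   \text{ for some $e$-marker $u\in C_x$ for }z}.
\end{align*}
We want $R_k$ to diagonalize without harming $\Gamma_0,\dots,\Gamma_k$, in the
following sense.

\begin{definition}\label{def:good}
A set $X$ is \emph{$k$-good at $x$} if
\begin{enumerate}
\item[(a)] $X\cap C_x$ is finite, and omits $h_x$ and at least one tag;
\item[(b)] $x\in\Phi_k(X\sm H)$;
\item[(c)] $z\in\Phi_e(X)$ whenever $e\leq k$ and $X\cap C_x$ contains an
$e$-marker for $z$.
\end{enumerate}
It is \emph{$k$-good at $x$ by stage $s$} if, in addition,
$X\cap C_x\subseteq[0,s)$ and (b) and (c) hold with $\Phi_{k,s}$ and
$\Phi_{e,s}$ in place of $\Phi_k$ and $\Phi_e$.
\end{definition}

Here is the idea. A strategy for $R_k$ holds a witness $x$ and waits for an
axiom $\ang{x,G}\in\Phi_k$ with $G\subseteq D$. Cutting $E\cap C_x$ down to
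$G\cap C_x$ makes $E$ $k$-good at $x$, unless perhaps $G=\set{u}$ for an
$e$-marker $u\in C_x$ with $e\leq k$. In that case $x$ has an axiom
$\ang{x,\set{z}}$ in $\Delta_{k,e}$, and the strategy passes $x$ on to weaker
strategies and takes a new witness. If this axiom ever goes wrong, with
$x\notin A$ and $z\in Z_e$, then we can put $u$ into $E$ and win $R_k$ after
all. If instead witnesses are passed on forever for the same $e$, then
$\Delta_{k,e}$ meets $S_e$. The $e$-markers are then useless, so we remove them
and try $R_k$ again. At most $k+1$ attempts can end in this way.

\subsection{The tree of strategies}

The outcomes are ordered by $0<1<2<\cdots<\fin$. For a string $\alpha$ of
outcomes, let $k(\alpha)$ be the number of occurrences of $\fin$ in $\alpha$.
The tree $T$ contains the empty string, and the successors of $\alpha\in T$ are
$\alpha\tie\fin$ and the strings $\alpha\tie e$ such that $e\leq k(\alpha)$ and
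$e$ does not occur in $\alpha$. The node $\alpha$ works for $R_{k(\alpha)}$. For
each $k$ there are only finitely many nodes with $k(\alpha)\leq k$, so $\fin$
occurs infinitely often on every infinite path.

We write $\beta\subseteq\alpha$ if $\beta$ is an initial segment of $\alpha$.
The node $\beta$ is \emph{left} of $\alpha$, and $\alpha$ is \emph{right} of
$\beta$, if $\delta\tie i\subseteq\beta$ and $\delta\tie j\subseteq\alpha$ for
some $\delta$ and some outcomes $i<j$.

\subsection{The construction}

We start with $E=\omega$ and with all nodes vacant. The number $s$ becomes a
\emph{witness} at stage $s$. Each node holds at most one witness, and a witness
is \emph{under} $\alpha$ if it is on a node $\beta\supseteq\alpha$. A witness is
\emph{open} until it is \emph{sealed} (by Rule~2 below) or discarded. To
\emph{discard} $x$ is to take it out of play forever and to put all of $C_x$
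into $E$.

\medskip
\emph{Stage $s$.} Visit the root, carrying the witness $s$. On visiting a node
$\alpha$ while carrying a witness $y$, let $k=k(\alpha)$ and use the first rule
that applies. Here $E$ denotes its current value, and we always make the least
possible choice.

\smallskip
\emph{Rule 1.} The node $\alpha$ is vacant. Put $y$ on $\alpha$ and end the
stage.

\smallskip
\emph{Rule 2.} The witness on $\alpha$ is open, and there are a witness $x$
under $\alpha$ and a set $F\subseteq C_x$ such that $(E\sm C_x)\cup F$ is
$k$-good at $x$ by stage $s$, with $F\supseteq E\cap C_x$ if $x$ is already
sealed. Discard $y$ and all the witnesses under $\alpha$ other than $x$. Replace
$E\cap C_x$ by $F$, declare $x$ sealed, move it to $\alpha$, and end the stage.

\smallskip
\emph{Rule 3.} The witness $x$ on $\alpha$ is open, and
$\ang{x,\set{u}}\in\Phi_{k,s}$ for some $e$-marker $u\in C_x$ with
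$\alpha\tie e\in T$. Discard $y$ and all the witnesses right of $\alpha\tie e$.
Remove from $E$ all $e$-markers less than $s$ in the columns of the open
witnesses under $\alpha\tie e$. Take $x$ off $\alpha$ and visit $\alpha\tie e$,
carrying $x$.

\smallskip
\emph{Rule 4.} Otherwise, visit $\alpha\tie\fin$, carrying $y$.

\medskip
Only finitely many nodes are occupied, so each stage ends. All searches are
finite, so the construction is effective.

\subsection{Verification}

Two facts can be read off the rules.
\begin{enumerate}
\item[(F1)] By the time $\alpha$ is visited, every witness right of $\alpha$ has
been discarded, and a proper initial segment $\beta$ of $\alpha$ is occupied
only if $\beta\tie\fin\subseteq\alpha$.
\item[(F2)] A witness leaves $\alpha$ only if a node left of $\alpha$ is
visited, or some $\delta\subseteq\alpha$ uses Rule~2, or $\alpha$ uses Rule~3.
\end{enumerate}

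\begin{lemma}\label{lem:ce}
The sets $E$ and $D$ are co-$2$-c.e.
\end{lemma}

\begin{proof}
The set $E\cap C_x$ can only shrink while $x$ is open, and can only grow after
the step at which $x$ ceases to be open. So no number leaves $E$ after having
returned to it. For $D$, use the same approximation with the heads removed at
the first step.
\end{proof}

Goodness depends on only finitely many axioms, so the convergence of the
approximation gives a third fact.
\begin{enumerate}
\item[(F3)] If $F\subseteq C_x$ and $(E\sm C_x)\cup F$ is $k$-good at $x$ for
the final set $E$, then for all large $s$ it is $k$-good at $x$ by stage $s$ for
every value taken by $E$ during stage $s$.
\end{enumerate}
Note also that $x\notin A$ if and only if $x$ is sealed at some stage and never
discarded.

\begin{lemma}\label{lem:good}
If $x\notin A$, then $x$ eventually stays on one node $\alpha$, and $E$ is
$k(\alpha)$-good at $x$.
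\end{lemma}

\begin{proof}
Once $x$ is sealed, only Rule~2 can move it, and each move is to a shorter node.
Let $s$ be the last stage at which Rule~2 is applied to $x$, say by $\alpha$. At
the end of stage $s$ the set $E$ is $k(\alpha)$-good at $x$ by stage $s$, and
$E\cap C_x$ never changes again. So it suffices to show that a number $u<s$
which is in $E$ at the end of stage $s$ never leaves $E$. Since $x$ stays on
$\alpha$,
\begin{equation}\label{eq:quiet}
\text{after stage $s$, no node left of $\alpha$ is visited and no
$\delta\subseteq\alpha$ uses Rule~2.}
\end{equation}

Suppose that $u$ does leave, and let $u\in C_y$. Then $y<s$, and at the end of
stage $s$ the witness $y$ is open and lies on some node $\beta$, where it has
been throughout that stage. By (F1) and the action of Rule~2, either $\beta$ is
left of $\alpha$ or $\beta\tie\fin\subseteq\alpha$. In both cases every initial
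segment of $\beta$ is left of $\alpha$ or is an initial segment of $\alpha$.
By~\eqref{eq:quiet}, $y$ is never sealed and is never carried away from $\beta$.

Hence $u$ is an $e$-marker removed by Rule~3 on the way to some node
$\delta\tie e\subseteq\beta$. By~\eqref{eq:quiet} again,
$\delta\tie e\subseteq\alpha$. But then $\delta\tie e$ was visited at stage $s$,
and $u$ was removed already at that stage, a contradiction.
\end{proof}

\begin{lemma}\label{lem:path}
There is an infinite path $f$ through $T$ such that, for every
$\alpha\subset f$, the node $\alpha$ is visited infinitely often, there are only
finitely many visits to nodes left of $\alpha$, and $\alpha$ uses Rule~2 only
finitely often.
\end{lemma}

\begin{proof}
We proceed by induction from the root. Suppose that $\alpha$ is visited
infinitely often, and that after some stage no node left of $\alpha$ is visited
and no proper initial segment of $\alpha$ uses Rule~2. After that stage, by
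(F2), $\alpha$ uses Rule~2 at most once, because the sealed witness then stays
on $\alpha$. Also by (F2), $\alpha$ does not use Rule~1 at two consecutive
visits. So infinitely many visits continue to one of the finitely many
successors of $\alpha$. Extend $f$ by the leftmost successor that is visited
infinitely often.
\end{proof}

\begin{lemma}\label{lem:R}
Each requirement $R_k$ is met.
\end{lemma}

\begin{proof}
Take $\alpha$ with $k(\alpha)=k$ and $\alpha\tie\fin\subset f$. By
Lemma~\ref{lem:path} and (F2), some witness $x$ eventually stays on $\alpha$,
and from then on $\alpha$ uses only Rule~4. If $x$ is sealed, then
$x\in\Phi_k(D)\sm A$ by Lemma~\ref{lem:good}.

Otherwise $x$ is open forever, so $x\in A$. Suppose that $\ang{x,G}\in\Phi_k$
with $G\subseteq D$. We claim that $G$ contains no $e$-marker $u\in C_x$ with
$e\leq k$. Indeed, if $e$ occurs in $\alpha$, then Rule~3 removes $u$ for good
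on the way to $\alpha$. If $e$ does not occur in $\alpha$, then
$\alpha\tie e\in T$, and the condition of Rule~3 eventually holds at $\alpha$.
Both are impossible. Since $|G|\leq1$, it follows that
$(E\sm C_x)\cup(G\cap C_x)$ is $k$-good at $x$. By (F3), $\alpha$ eventually
uses Rule~2, a contradiction. So $x\in A\sm\Phi_k(D)$.
\end{proof}

\begin{lemma}\label{lem:S}
If $e$ occurs in $f$, then $A\leq_sZ_e$. If not, then $Z_e\leq_sD$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\alpha\tie e\subset f$.} Let $k=k(\alpha)$, and let $M$ be the
c.e.\ set of discarded witnesses. Since $M\subseteq A$, it suffices to show that
$A$ and $\Delta_{k,e}(Z_e)$ agree at almost every $x\notin M$.

Choose $s_0$ after which no node left of $\alpha\tie e$ is visited and no
$\delta\subseteq\alpha$ uses Rule~2. Let $x>s_0$ with $x\notin M$, and consider
a visit to $\alpha\tie e$ after stage $x$. The witness $x$ is not left of
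$\alpha\tie e$. By (F1), it is being carried, or it is under $\alpha\tie e$, or
it is on a node $\beta$ with $\beta\tie\fin\subseteq\alpha$. In the last case
$x$ stays on $\beta$ forever by (F2), so this case concerns at most $|\alpha|$
witnesses, which we ignore. In the other cases $x$ has been carried from
$\alpha$ to $\alpha\tie e$ by Rule~3, so it has an axiom in $\Delta_{k,e}$.
Moreover, all its later positions extend $\alpha\tie e$.

If $x\in A$, then $x\in\Delta_{k,e}(Z_e)$ by~\eqref{eq:marker}. Suppose that
$x\notin A$ and yet $x\in\Delta_{k,e}(Z_e)$. Then $\ang{x,\set{u}}\in\Phi_k$ for
some $e$-marker $u\in C_x$ for some $z\in Z_e$. By Lemma~\ref{lem:good}, $E$ is
$k'$-good at $x$ for some $k'\geq k$. Hence $E\cup\set{u}$ is $k$-good at $x$.
By (F3), with $F=(E\cap C_x)\cup\set{u}$, Rule~2 takes precedence over Rule~3 at
all late visits to $\alpha$. This contradicts $\alpha\tie e\subset f$.

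\smallskip
\emph{Case 2: $e$ does not occur in $f$.} Let $B$ be the union of the columns of
those $x\notin A$ whose final node $\alpha$ has $k(\alpha)<e$. There are only
finitely many such nodes, so $B$ is a finite union of columns and is computable.
It suffices to show that
\[
Z_e=\Phi_e(D)\cup\Gamma_e(D\sm B).
\]
Clearly $\Phi_e(D)\subseteq Z_e$. Let $u\in D\sm B$ be an $e$-marker for $z$,
with $u\in C_x$. Then $z\in Z_e$, by~\eqref{eq:marker} if $x\in A$, and by
Lemma~\ref{lem:good} and Definition~\ref{def:good}(c) if $x\notin A$.

Conversely, let $z\in Z_e\sm\Phi_e(D)$. Then $\ang{z,\set{h_x}}\in\Phi_e$ for
some $x\in A$. The column $C_x$ is disjoint from $B$ and contains infinitely
many $e$-markers for $z$, and we need one of them to be in $E$. This is clear if
$x$ is discarded. Otherwise $x$ is open forever, so each of its positions
extends the previous one. As $e$ occurs at most once in any node, there is at
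most one node $\delta\tie e$ under which $x$ ever lies. Only visits to this node
remove $e$-markers from $C_x$, and each visit removes finitely many. The node is
not on $f$. It is not right of a node on $f$ either, by (F1), since $x$ is never
discarded. So it is left of a node on $f$, and is visited only finitely often.
Thus almost all the $e$-markers in $C_x$ are in $E$.
\end{proof}

Lemmas~\ref{lem:ce}, \ref{lem:R} and~\ref{lem:S} prove
Theorem~\ref{thm:main}.\qed

\begin{corollary}[\cite{KNS}]
Density fails in the $\Delta^0_2$ and the $\Sigma^0_2$ $s$-degrees, and in the
$\Delta^0_2$ and the $\Pi^0_2$ $Q$-degrees.
\end{corollary}

\begin{proof}
Use $D$ and $E$ for the $s$-degrees, and their complements for the $Q$-degrees.
\end{proof}

\begin{remark}
An $e$-marker for $z$ in $C_x$ may be restored because $z\in Z_e$ through the
head of another witness, and a stronger strategy may later remove that head. The
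marker has used up its two changes. However, $x$ is then discarded, so $h_x$
returns and keeps $z$ in $Z_e$ for good. This is why we let $A$ be
co-$2$-c.e., as the theorem allows, whereas the auxiliary set $A$ of~\cite{KNS}
is $\Pi^0_1$. The corresponding step there (Case~1.2 in the verification of the
$S$-requirements) appeals to a lemma stated for nodes on the true path, and we
do not see how that lemma covers nodes which are later injured.
\end{remark}

\section{The two sets have the same $e$-degree}\label{sec:same}

Coding $A$ by pairs of elements of $D$ is an idea from~\cite[Section~3]{KNS}.
The tags have built it into the construction, so nothing needs to be modified.

\begin{corollary}[\cite{KNS}]
The sets constructed above satisfy $D\equiv_eE$.
\end{corollary}

\begin{proof}
If $x\in A$, then $x$ is discarded or is open forever, and in either case both
tags of $C_x$ are in $D$. If $x\notin A$, then one of them is missing, by
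Lemma~\ref{lem:good}. So $A=\set{x:\set{\ang{x,1},\ang{x,2}}\subseteq D}$, which
gives $E\equiv_sA\oplus D\leq_eD$. Also $D\leq_sE$.
\end{proof}

\section{Questions}

Kent, Ng and Sorbi ask whether one of the two sets in Theorem~\ref{thm:main} can
be $\Pi^0_1$. Our proof does not settle this, since Rule~2 returns markers to
$D$ and discarding returns heads to $E$. They also recall Cooper's density
question for operators whose axioms have bounded size. Here the obstacle is in
Case~1 of Lemma~\ref{lem:S}. An axiom of $\Phi_k$ could then use two markers,
for different operators, and failure to restore the pair would not single out
one set $Z_e$ to which $A$ reduces.

\begin{thebibliography}{9}

\bibitem{AL}
S.~Ahmad and A.~H. Lachlan, \emph{Some special pairs of $\Sigma_2$ e-degrees},
MLQ Math. Log. Q. \textbf{44} (1998), 431--449.

\bibitem{CS}
W.~C. Calhoun and T.~A. Slaman, \emph{The $\Pi^0_2$ enumeration degrees are not
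dense}, J. Symbolic Logic \textbf{61} (1996), 1364--1379.

\bibitem{Cooper84}
S.~B. Cooper, \emph{Partial degrees and the density problem. Part 2: The
enumeration degrees of the $\Sigma_2$ sets are dense}, J. Symbolic Logic
\textbf{49} (1984), 503--513.

\bibitem{Cooper90}
S.~B. Cooper, \emph{Enumeration reducibility, nondeterministic computations and
relative computability of partial functions}, Recursion Theory Week
(Oberwolfach, 1989), Lecture Notes in Math., vol.~1432, Springer, 1990,
pp.~57--110.

\bibitem{DLN}
R.~Downey, G.~LaForte and A.~Nies, \emph{Computably enumerable sets and
quasi-reducibility}, Ann. Pure Appl. Logic \textbf{95} (1998), 1--35.

\bibitem{FR}
R.~M. Friedberg and H.~Rogers, Jr., \emph{Reducibility and completeness for sets
of integers}, Z. Math. Logik Grundlag. Math. \textbf{5} (1959), 117--125.

\bibitem{KNS}
T.~F. Kent, K.~M. Ng and A.~Sorbi, \emph{The singleton degrees of the
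$\Sigma^0_2$ sets are not dense}, arXiv:2412.18991.

\bibitem{KS}
T.~F. Kent and A.~Sorbi, \emph{Bounding nonsplitting enumeration degrees},
J. Symbolic Logic \textbf{72} (2007), 1405--1417.

\bibitem{Soare}
R.~I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
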